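\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\cal{\mathcal}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Lyapunov functions of Jackson networks: short proofs]{Short proofs for
the explicit Lyapunov functions and the essential spectral radius of Jackson
networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jackson networks. Lyapunov function. Essential spectral radius}
\subjclass{60J27, 60K25, 90B15}

\begin{document}

\begin{abstract}
Ignatiouk-Robert and Tibi found a family of explicit Lyapunov functions for
Jackson networks and bounded the essential spectral radius of the queue length
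process from both sides. We give short elementary proofs of their three
theorems. One linear identity, a maximum principle and a comparison with a
simple random walk take the place of the nonlinear change of variables, the
convex duality and the large deviation theory used before. The same identity
also shows that their lower bound is the exact value of the essential spectral
radius for every ergodic Jackson network.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

We first fix the model; see \cite{Kelly} for background. A Jackson network
consists of $d$ queues. Queue $i$ receives customers from outside at rate
$\lambda_i$ and serves at rate $\mu_i$. After a service at $i$, the customer
joins queue $j$ with probability $p_{ij}$ and leaves with probability
$p_{i0}=1-\sum_{j=1}^d p_{ij}$. As usual $p_{ii}=0$, and we write
$P=(p_{ij})_{1\le i,j\le d}$. The queue lengths form a Markov process $(Z(t))$
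on $\Z_+^d$ with generator
\[
{\cal L}f(x)=\sum_{j=1}^d\lambda_j\bigl(f(x+e_j)-f(x)\bigr)
+\sum_{j:\,x^j>0}\mu_j\sum_{k=0}^d p_{jk}\bigl(f(x-e_j+e_k)-f(x)\bigr),
\]
where $e_1,\ldots,e_d$ are the unit vectors and $e_0=0$. Inequalities between
vectors are understood coordinatewise, and $|\cdot|$ is the $\ell^1$ norm.

\medskip
{\bf Assumption (A).} Every queue can be reached from outside, and every
customer leaves after finitely many services almost surely.
\medskip

Under (A), the matrix $G=(Id-P)^{-1}=\sum_{n\ge0}P^n$ is finite, and the
solution $\nu=\lambda G$ of the traffic equations $\nu=\lambda+\nu P$ has
positive coordinates.

\medskip
{\bf Assumption (B).} $\nu_i<\mu_i$ for $i=1,\ldots,d$.
\medskip

Under (A) and (B), the process is irreducible and positive recurrent.

For $E\subset\Z_+^d$, let $\tau_E=\inf\{t>0: Z(t)\in E\}$. The {\em essential
spectral radius} $r_e^*$ is the infimum of the numbers $r>0$ such that, for some
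finite set $E$,
\be\label{green}
\int_0^\infty r^{-t}\,\P_x\bigl(Z(t)=y,\ \tau_E>t\bigr)\,dt<\infty
\qquad\text{for all } x,y\notin E .
\ee
Upper bounds for $r_e^*$ come from Lyapunov functions. Suppose that $\inf h>0$
and that ${\cal L}h\le-\theta h$ outside $E$. Then
$e^{\theta(t\wedge\tau_E)}h(Z(t\wedge\tau_E))$ is a positive local
supermartingale, hence a supermartingale, and so
\be\label{tail}
\P_x(\tau_E>t)\le e^{-\theta t}\,h(x)/\inf h,\qquad x\notin E .
\ee
Consequently, for every function $h$ with $\inf h>0$,
\be\label{drift}
\log r_e^*\ \le\ \limsup_{|x|\to\infty}\ {\cal L}h(x)/h(x).
\ee

Fayolle, Malyshev, Menshikov and Sidorenko \cite{FMMS} used Lyapunov functions
to prove that ergodic Jackson networks converge exponentially fast.
Ignatiouk-Robert \cite{I06} expressed $r_e^*$ through the sample path large
deviation rate function and computed it for $d\le2$. In arbitrary dimension,
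Ignatiouk-Robert and Tibi \cite{IT} obtained explicit functions $h$ for which
the right side of \eqref{drift} is known exactly and is negative. They also
bounded $r_e^*$ from below. These are Theorems~\ref{t1}--\ref{t3} below. For
the related problem of the spectral gap, see \cite{LS} and its references.

The purpose of this paper is to prove the three theorems of \cite{IT}, in their
full generality, by simpler means. Only basic facts on Markov chains and
Poisson processes are used. The changes are the following.

\begin{itemize}
\item For Theorem~\ref{t1}, the action of ${\cal L}$ on exponential functions
is obtained in \cite{IT} from a nonlinear system, solved by a homeomorphism
taken from \cite{I00}. We write the exponentials as $\prod_j(1+u^j)^{x^j}$.
The computation then reduces to applying $Id-P$ to $u$ (Lemma~\ref{key}). The
functions themselves, and the compactness argument that concludes the proof,
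are those of \cite{IT}.
\item For Theorem~\ref{t2}, the proof in \cite{IT} goes through a dual
description of the admissible parameters, obtained by the Hahn--Banach theorem.
We keep their linear bounds on the logarithm and apply a maximum principle to
the workloads $(xG)_j$. Maxima of weighted workloads are familiar test
functions, cf.\ \cite{DM}.
\item For Theorem~\ref{t3}, the proof in \cite{IT} needs the large deviation
principle, the variational formula of \cite{I06}, a strict convexity result of
\cite{I00} and an induction on the constraints of an optimization problem. We
count the customers who will visit a given queue and compare their number with
a simple random walk. Bounding a network by a single one of its queues is a
classical device, see for instance \cite{BF}.
\end{itemize}

The upper and lower bounds of \cite{IT} do not always agree, and the question
whether the lower one is always attained is left open there.
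Theorem~\ref{t4} answers it affirmatively. This theorem appears to be new, and
the other three proofs do not depend on it. Its Lyapunov function is a
continuous mixture of exponentials. Finite combinations of exponentials, with
extra terms that compensate for the boundary, were used for overflow problems
by Dupuis, Sezer and Wang \cite{DSW} and by Sezer \cite{Sezer}. That a
bottleneck queue should likewise determine the relaxation time was conjectured
by Blanc \cite{Blanc}, and proved for queues in series by Dieker and Warren
\cite{DW}. We make no claim about the relaxation time.

\section{General results}\label{results}

Let $(\xi_n)$ be the route of one customer, that is, the Markov chain on
$\{0,\ldots,d\}$ with transition probabilities $p_{jk}$, absorbed at $0$. For
$1\le i,j\le d$, denote by $Q_{ji}$ the probability that this chain, started at
$j$, visits $i$ at some time $n\ge0$. Thus $Q_{ii}=1$, $G_{ii}\ge1$ and, by the
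Markov property, $G_{ji}=Q_{ji}G_{ii}$.

\subsection{Explicit Lyapunov functions}
To $\gamma\in\R_+^d$ we attach the vectors
\[
\overrightarrow{\gamma_i}=\bigl(\log(1+Q_{ji}\gamma_i)\bigr)_{1\le j\le d},
\qquad i=1,\ldots,d,
\]
and the function
$h_\gamma(x)=\sum_{i=1}^d\exp(\overrightarrow{\gamma_i}\cdot x)$.

\begin{defi}[\cite{IT}]
$\Gamma$ is the set of $\gamma\in\R_+^d$ such that
$\overrightarrow{\gamma_i}\cdot v<\max_j\overrightarrow{\gamma_j}\cdot v$
for every $i$ and every $v\in\R_+^d\setminus\{0\}$ with $v^i=0$.
\end{defi}

\begin{theorem}[{\cite[Theorem 1]{IT}}]\label{t1}
Assume (A). If $\gamma\in\Gamma$, then
\be\label{limsup}
\limsup_{|x|\to\infty}\frac{{\cal L}h_\gamma(x)}{h_\gamma(x)}
=-\min_{1\le i\le d}\ \frac{\gamma_i}{G_{ii}}
\Bigl(\frac{\mu_i}{1+\gamma_i}-\nu_i\Bigr).
\ee
\end{theorem}

The right side is negative when $0<\gamma_i<\mu_i/\nu_i-1$ for all $i$. To
exhibit elements of $\Gamma$, take a row vector $\rho$ with
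$(\rho P)_i<\rho_i$ for all $i$, for example $\rho=(1,\ldots,1)G$. Such a
vector has positive coordinates because $\rho=(\rho-\rho P)G$. Put
\[
{\cal R}(\rho)=\max_i\frac{(\rho P)_i}{\rho_i}<1,\qquad
x_\rho=\sup\{s>0:\ \log(1+s)\ge{\cal R}(\rho)s\}\in\ ]0,\infty].
\]

\begin{theorem}[{\cite[Theorem 2]{IT}}]\label{t2}
Assume (A), and let $\rho$ be as above. If
$0<\eps<x_\rho\min_i(\rho_i/G_{ii})$, then
$\gamma=(\eps G_{ii}/\rho_i)_{1\le i\le d}$ belongs to $\Gamma$.
\end{theorem}

For this $\gamma$ one has
$h_\gamma(x)=\sum_i\prod_j(1+\eps G_{ji}/\rho_i)^{x^j}$, and \eqref{limsup}
equals
\[
-\eps\min_{1\le i\le d}\Bigl(\frac{\mu_i}{\rho_i+\eps G_{ii}}
-\frac{\nu_i}{\rho_i}\Bigr).
\]
Under (B), this number is negative as soon as, in addition,
$\eps<\min_i(\rho_i/G_{ii})(\mu_i/\nu_i-1)$.

\subsection{The essential spectral radius}
By \eqref{drift}, each $\gamma\in\Gamma$ gives an upper bound for
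$\log r_e^*$. These are the upper bounds of \cite[Corollaries 2.2 and 2.3]{IT}.
The lower bound involves
\[
\theta_*=\min_{1\le i\le d}\ \frac{(\sqrt{\mu_i}-\sqrt{\nu_i})^2}{G_{ii}} .
\]

\begin{theorem}[{\cite[Theorem 3]{IT}}]\label{t3}
Assume (A) and (B). Then $\log r_e^*\ge-\theta_*$.
\end{theorem}

Our additional result is that this bound cannot be improved.

\begin{theorem}\label{t4}
Assume (A) and (B). For every $K>0$, the function $H_K$ defined in \eqref{HK}
satisfies $\inf H_K>0$ and
\be\label{sharp}
\limsup_{|x|\to\infty}\frac{{\cal L}H_K(x)}{H_K(x)}\le-\theta_*+\frac{|\mu|}{K}.
\ee
Consequently $\log r_e^*=-\theta_*$.
\end{theorem}

\section{Examples}\label{examples}

\subsection{Two queues}
For $d=2$ one has $1/G_{11}=1/G_{22}=1-p_{12}p_{21}$. Theorem~\ref{t4} then
gives back the value of $r_e^*$ found in \cite[Proposition 7.2]{I06}.

\subsection{Completely symmetrical routing}
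Let $p_{ij}=p<1/(d-1)$ for all $i\ne j$. Then $Q_{ji}=p/(1-(d-2)p)$ for
$j\neq i$, and $1/G_{ii}=1-\sum_jp_{ij}Q_{ji}$. Under (A) and (B),
Theorem~\ref{t4} gives
\[
\log r_e^*=-\Bigl(1-\frac{(d-1)p^2}{1-(d-2)p}\Bigr)
\min_i\bigl(\sqrt{\mu_i}-\sqrt{\nu_i}\bigr)^2 .
\]
In \cite[Section 3.2]{IT}, this formula is obtained under further conditions on
the rates.

\section{Background}\label{background}

For a column vector $u\in\R^d$, put $m(u)=u-Pu$, and let $m^j(u)$ be its
coordinates. Then $u=G\,m(u)$, so that
\be\label{dual}
\lambda\cdot u=\nu\cdot m(u).
\ee
The column $q_i=(Q_{ji})_{1\le j\le d}$ equals $Ge_i/G_{ii}$. Therefore
\be\label{column}
m(q_i)=e_i/G_{ii}\qquad\text{and}\qquad \lambda\cdot q_i=\nu_i/G_{ii}.
\ee

\begin{lemma}\label{key}
For $u\in\R_+^d$, the function $f_u(x)=\prod_{j=1}^d(1+u^j)^{x^j}$ satisfies
\[
\frac{{\cal L}f_u(x)}{f_u(x)}
=\sum_{j=1}^d m^j(u)\Bigl(\nu_j-\frac{\mu_j}{1+u^j}\,\1_{\{x^j>0\}}\Bigr).
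\]
\end{lemma}

\begin{proof}
An arrival at $j$ multiplies $f_u$ by $1+u^j$. Hence the arrivals contribute
$\lambda\cdot u=\nu\cdot m(u)$. A service at $j$ multiplies $f_u$ by a factor
whose mean is $(1+(Pu)^j)/(1+u^j)=1-m^j(u)/(1+u^j)$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

Put
\[
c_i=\frac{\gamma_i}{G_{ii}}\Bigl(\frac{\mu_i}{1+\gamma_i}-\nu_i\Bigr),\qquad
b_i=\frac{\gamma_i\,\mu_i}{G_{ii}(1+\gamma_i)},\qquad
w_i(x)=\frac{\exp(\overrightarrow{\gamma_i}\cdot x)}{h_\gamma(x)} .
\]
The weights $w_i$ are positive and sum to $1$. The $i$-th term of $h_\gamma$ is
$f_u$ with $u=\gamma_iq_i$, so Lemma~\ref{key} and \eqref{column} give
\be\label{average}
\frac{{\cal L}h_\gamma(x)}{h_\gamma(x)}
=-\sum_{i=1}^d c_i\,w_i(x)+\sum_{i:\,x^i=0}b_i\,w_i(x).
\ee
As $\gamma\in\Gamma$, the continuous function
$\max_j\overrightarrow{\gamma_j}\cdot v-\overrightarrow{\gamma_i}\cdot v$ is
positive on the compact set $\{v\in\R_+^d:|v|=1,\ v^i=0\}$. By homogeneity,
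there is $\delta>0$ such that
\be\label{small}
w_i(x)\le e^{-\delta|x|}\qquad\text{whenever } x^i=0 .
\ee
So the last sum in \eqref{average} tends to $0$, and the upper limit in
\eqref{limsup} is at most $-\min_ic_i$. Along the axis $x=ne_k$, \eqref{small}
forces $w_k(x)\to1$, and \eqref{average} tends to $-c_k$. Choosing $k$ with
$c_k$ minimal gives equality. \qed

\section{Proof of Theorem~\ref{t2}}

The hypothesis on $\eps$ says that $B=\max_j\gamma_j<x_\rho$. Let
$\kappa=\log(1+B)/B$. Since $\log(1+s)/s$ is strictly decreasing, we have
$\kappa>{\cal R}(\rho)$, and $\kappa s\le\log(1+s)\le s$ for $s\in[0,B]$.

Take $v\in\R_+^d\setminus\{0\}$ with $v^i=0$. Set $W=vG$ and
$M=\max_jW_j/\rho_j>0$. From $W=v+WP$ and $W\le M\rho$ we get
\[
W_i=(WP)_i\le M(\rho P)_i\le{\cal R}(\rho)M\rho_i .
\]
Apply the bounds on the logarithm to the numbers
$Q_{kj}\gamma_j=\eps G_{kj}/\rho_j\in[0,B]$. This yields
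$\kappa\eps W_j/\rho_j\le\overrightarrow{\gamma_j}\cdot v\le\eps W_j/\rho_j$
for every $j$, and therefore
\[
\overrightarrow{\gamma_i}\cdot v\ \le\ {\cal R}(\rho)\,\eps M\ <\ \kappa\,\eps M
\ \le\ \max_j\overrightarrow{\gamma_j}\cdot v .
\]
Thus $\gamma\in\Gamma$. \qed

\medskip
\noindent{\em Remark.} This proof also makes the set $E$ in \eqref{tail}
explicit. Since $W\ge v$, we have $M\ge|v|/|\rho|$, so \eqref{small} holds with
$\delta=\eps(\kappa-{\cal R}(\rho))/|\rho|$. As $b_i\le\mu_i$, it follows from
\eqref{average} that for $0<\theta<c=\min_ic_i$ we have
${\cal L}h_\gamma\le-\theta h_\gamma$ outside
\[
E=\Bigl\{x:\ |x|\le\frac1\delta\log\frac{|\mu|}{c-\theta}\Bigr\}.
\]

\section{Proof of Theorem~\ref{t3}}

Fix $i$, and put $a=\nu_i/G_{ii}$ and $b=\mu_i/G_{ii}$, so that $0<a<b$.
Suppose that \eqref{green} holds for a finite set $E$ and $r=e^{-\theta}$ with
$\theta>0$. It suffices to show that $\theta\le(\sqrt b-\sqrt a)^2$.

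Enlarging $E$ preserves \eqref{green}, so we may take $E$ nonempty. Then
$\tau_E<\infty$ almost surely, by recurrence. Let $q(y,E)$ be the jump rate
from $y$ into $E$. It vanishes for all but finitely many $y$. Decomposing
according to the state from which $E$ is entered, we get for $x\notin E$
\be\label{moment}
\E_x\bigl(e^{\theta\tau_E}\bigr)=\sum_{y\notin E}q(y,E)\int_0^\infty
e^{\theta t}\,\P_x\bigl(Z(t)=y,\ \tau_E>t\bigr)\,dt<\infty .
\ee

Start the network from $x=ne_i$, where $n>\max_{y\in E}|y|$. Serve customers in
order of arrival, drive each server $j$ by a Poisson clock of rate $\mu_j$, and
draw the routes in advance, in independent pieces, as follows.
\begin{itemize}
\item A customer arriving from outside at $j$ receives a path of $(\xi_k)$
started at $j$ and stopped at the first time $k\ge0$ at which it is in
$\{i,0\}$.
\item Each ring of the clock of server $i$ carries a path of $(\xi_k)$ started
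at $i$ and stopped at the first time $k\ge1$ at which it is in $\{i,0\}$. The
customer served at that ring, if there is one, receives this path.
\end{itemize}
Customers follow their paths, one step per service. Each step can be revealed
only when it is used, so by the Markov property of $(\xi_k)$ this construction
produces the process $(Z(t))$.

Let $A(t)$ count the outside arrivals up to time $t$ whose path ends at $i$.
Let $D(t)$ count the rings of clock $i$ up to time $t$ whose path ends at $0$.
These are independent Poisson processes. By \eqref{column}, their rates are
$\lambda\cdot q_i=a$ and $\mu_i(1-(Pq_i)^i)=b$. Each of the $n$ initial
customers, and each customer counted by $A$, stays in the network at least
until it receives a path counted by $D$. Hence
\[
|Z(t)|\ \ge\ n+A(t)-D(t).
\]
It follows that $\tau_E\ge T$, where $T$ is the first time at which the random
walk $A-D$ hits $-1$. By \eqref{moment}, $\varphi=\E(e^{\theta T})$ is finite.

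The first jump of the walk occurs after an exponential time with parameter
$a+b$, so $\theta<a+b$. If this jump is downward, it occurs at time $T$. If it
is upward, the remaining time is the sum of two independent copies of $T$.
Therefore $\varphi=(b+a\varphi^2)/(a+b-\theta)$, that is,
\[
\theta=a+b-\Bigl(a\varphi+\frac b\varphi\Bigr)\le a+b-2\sqrt{ab}
=(\sqrt b-\sqrt a)^2 .
\]
This proves the theorem. \qed

\section{Proof of Theorem~\ref{t4}}

Let $s_i=\sqrt{\theta_*G_{ii}/\nu_i}$. By the definition of $\theta_*$,
\be\label{si}
\mu_i\ge\nu_i(1+s_i)^2\qquad\text{and}\qquad \nu_is_i^2/G_{ii}=\theta_* .
\ee
Let $U$ be the convex hull of the union of the compact sets
\[
U_i=\{u\in\R_+^d:\ Pu\le u\le s_iq_i\},\qquad i=1,\ldots,d .
\]
On $U$ we have $m(u)\ge0$ and $0\le u^j\le S$, where $S=\max_is_i$. Introduce
the linear and quadratic forms
\[
\ell(u)=\sum_j\nu_js_j\,m^j(u),\qquad {\cal E}(u)=\sum_j\nu_ju^j\,m^j(u).
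\]
By \eqref{column} and \eqref{si}, the set
$\Delta=\{u:\ m(u)\ge0,\ \ell(u)\le\theta_*\}$ is the $d$-dimensional simplex
with vertices $0,s_1q_1,\ldots,s_dq_d$. In particular $\Delta\subset U$. Define
\be\label{HK}
H_K(x)=\int_U f_u(x)\,e^{-K|u|}\,du .
\ee
Then $H_K(x)\ge H_K(0)>0$. We write $\langle\cdot\rangle_x$ for the mean with
respect to the probability density $f_u(x)e^{-K|u|}/H_K(x)$ on $U$, so that
${\cal L}H_K(x)/H_K(x)=\langle{\cal L}f_u(x)/f_u(x)\rangle_x$.

By \eqref{si} and the inequality $y^2/z\ge2y-z$, valid for $z>0$,
\[
\nu_j-\frac{\mu_j}{1+u^j}\le\nu_j\Bigl(1-\frac{(1+s_j)^2}{1+u^j}\Bigr)
\le\nu_j(u^j-2s_j).
\]
Since $m(u)\ge0$ on $U$, Lemma~\ref{key} now gives
\be\label{three}
\frac{{\cal L}H_K(x)}{H_K(x)}\ \le\ \langle{\cal E}\rangle_x
-2\langle\ell\rangle_x+\sum_{j:\,x^j=0}\mu_j\langle m^j\rangle_x .
\ee
The next lemma controls the three terms.

\begin{lemma}\label{terms}
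\begin{enumerate}
\item[(i)] ${\cal E}\le\theta_*$ on $U$.
\item[(ii)] $\liminf_{|x|\to\infty}\langle\ell\rangle_x\ge\theta_*$.
\item[(iii)] If $x^j=0$, then $\langle m^j\rangle_x\le1/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u\in U_i$, all coordinates of $u$ are at most $s_i$. By \eqref{dual},
\eqref{column} and \eqref{si},
\[
{\cal E}(u)\le s_i\,\nu\cdot m(u)=s_i\,\lambda\cdot u
\le s_i^2\,\lambda\cdot q_i=\theta_* .
\]
Moreover, since $P$ is substochastic and $\nu P\le\nu$, for every $u\in\R^d$
\[
\sum_{j,k}\nu_jp_{jk}u^ju^k\le\frac12\sum_{j,k}\nu_jp_{jk}
\bigl((u^j)^2+(u^k)^2\bigr)\le\sum_j\nu_j(u^j)^2 .
\]
So the quadratic form ${\cal E}$ is nonnegative, hence convex, and the bound
extends to $U$.

\smallskip
(ii) Fix $\eta\in\,]0,1[$, and note that
$\{u\in U:\ell(u)\le\eta\theta_*\}=\eta\Delta$. The ratio
$\log(1+\eta s)/\log(1+s)$ is continuous and less than $1$ on $]0,S]$, and it
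tends to $\eta$ as $s\to0$. It is therefore bounded by some $\beta\in\,]0,1[$,
which gives $f_{\eta u}\le f_u^{\beta}$ for $u\in\Delta$.

Let $F(x)$ be the average of $f_u(x)$ over $\Delta$ for Lebesgue measure. Since
$f_u(x)\ge(1+\min_ju^j)^{|x|}$, we have $F(x)\to\infty$ as $|x|\to\infty$. By a
change of variable and Jensen's inequality,
\[
\langle\1_{\eta\Delta}\rangle_x
\le e^{KdS}\,\frac{\eta^d\int_\Delta f_{\eta u}(x)\,du}{\int_\Delta f_u(x)\,du}
\le e^{KdS}F(x)^{\beta-1}\longrightarrow0 .
\]
As $\ell\ge0$ on $U$, we obtain
$\liminf\langle\ell\rangle_x\ge\eta\theta_*$. Now let $\eta\to1$.

\smallskip
(iii) Let $T_j$ be the linear map that replaces $u^j$ by $(Pu)^j$ and keeps the
other coordinates; this is the balayage of potential theory at the single site
$j$. For $u\in U_i$ we have $0\le T_ju\le u\le s_iq_i$ and
$PT_ju\le Pu\le T_ju$. So $T_j$ maps each $U_i$ into itself, and hence $U$ into
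itself.

Fix the coordinates $u^k$, $k\ne j$. This fixes $(Pu)^j$, because $p_{jj}=0$.
The corresponding section of $U$, if nonempty, is an interval. Its left end is
$(Pu)^j$, since $m^j\ge0$ on $U$ and $T_jU\subset U$. When $x^j=0$, the factor
$f_u(x)$ does not depend on $u^j$. Given the other coordinates,
$m^j(u)=u^j-(Pu)^j$ is therefore an exponential variable with parameter $K$,
conditioned to lie in an interval with left end $0$. Its mean is at most $1/K$.
\end{proof}

Inserting Lemma~\ref{terms} into \eqref{three} proves \eqref{sharp}. By
\eqref{drift}, letting $K\to\infty$ gives $\log r_e^*\le-\theta_*$, and
Theorem~\ref{t3} gives the opposite inequality. \qed

\end{document}
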